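# A Computational Threshold for Attributed Graph Alignment with Vanishing Edge Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the vertex correspondence between two correlated Erdős–Rényi graphs on $n$ users who also carry $m$ correlated binary attributes. Wang, Wang and Wang showed that counting trees of depth two tolerates polynomially small edge correlation. We count deeper trees and obtain a strictly larger feasible region, in which their region is the case $k=t=1$ of a two-parameter condition. The running time drops to $n^{2+o(1)}(n+m)$. We also identify a quantity $\Psi$ that governs the problem. Exact recovery is efficient when $\Psi\ge\mathrm{polylog}(n)$. When $\Psi\to0$, under mild side conditions, polynomials of degree $\Psi^{-\Omega(1)}$ cannot estimate the correspondence. For seeded alignment, the two results meet at an explicit critical exponent for the number of seeds.

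## I. Introduction

***Graph alignment for the Erdős–Rényi graph pair.*** In the model of Pedarsani and Grossglauser [1], two random graphs have edges that are correlated through a hidden permutation, which one wants to recover. Polynomial-time algorithms are known when the squared correlation exceeds Otter's constant [2], [3], and for every constant correlation when degrees are polynomially large [4]. For vanishing correlation there are low-degree lower bounds for detection [5], and conditional lower bounds for recovery in sparse graphs [6].

***Attributed graph alignment.*** The model $\mathcal G(n,q_u,\rho_u;m,q_a,\rho_a)$ of Zhang et al. [7] adds side information. Two graphs, with adjacency indicators $A$ and $B$, share the user set $[n]$ and a set of $m\ge1$ attributes. A uniformly random permutation $\Pi^*$ acts on the users and fixes the attributes. Given $\Pi^*$, the pairs $(A_e,B_{\Pi^*e})$ are independent. Their entries are $\mathrm{Bern}(q_u)$ with correlation $\rho_u>0$ if $e$ joins two users, and $\mathrm{Bern}(q_a)$ with correlation $\rho_a>0$ if $e$ joins a user and an attribute. We assume $q_u,q_a\le1/2$, which can be arranged by complementing.

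***Vanishing edge correlation in prior work.*** The algorithms of [8], and the seeded algorithms of Mossel and Xu [9], need constant correlation. The statistical limits of related models with Gaussian attributes are found in [10], [11]. To our knowledge, the best guarantee at vanishing correlation is still that of Wang, Wang and Wang [12]. For a constant $k'\ge3$, they achieve almost exact recovery in time $O(n^{k'+1}m^{k'})$ if

$$
nq_u\rho_u\to\infty,\quad mq_a\rho_a\cdot nq_u\rho_u\to\infty,\quad \min\{m\rho_a^2\rho_u^2,\ n\rho_u^2,\ mq_a\rho_a\cdot n\rho_u^2\}=\omega(n^{2/k'}). \tag{1}
$$

They achieve exact recovery under the further conditions $nq_us_u+mq_as_a\ge(1+\epsilon)\log n$, where $s=q+\rho(1-q)$, and $\rho(1-q)/q\ge\epsilon$ for both edge types.

***Our results.***

- Theorems 1 and 2 enlarge both regions of [12], remove the condition $\rho(1-q)/q\ge\epsilon$, and reduce the time to $n^{2+o(1)}(n+m)$. In the leading example of [12], the requirement $\rho_u\ge n^{-3/16+\epsilon}$ becomes $\rho_u\ge n^{-1/2+\epsilon}$, provided $nq_u\rho_u\ge(\log n)^{3/2}$.
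- Theorem 3 locates the computational threshold, up to polylogarithmic factors, by an algorithm and a matching low-degree lower bound.
- Corollary 1 treats $m=n^\nu$ seeds. If $\rho^2=n^{-\bar\beta}$ and the common degree is $nq\rho=n^{\bar\delta}$, with $q\le\rho$, the critical exponent is $\nu^*=\bar\beta/(\bar\beta+\bar\delta)$. Condition (1) needs $\nu\ge\max\{2\bar\beta,1-2\bar\delta\}$. For $\bar\beta=1/20$ and $\bar\delta=1/5$, this is $n^{1/5+\epsilon}$ seeds in place of $n^{3/5}$.

The lower bound concerns polynomial estimators, so it is only evidence of hardness for general algorithms. Theorem 3 does not decide the window $1/\mathrm{polylog}(n)\le\Psi\le\mathrm{polylog}(n)$, and we do not subsume the constant-correlation results [2]–[4], [8].

***Why do deeper trees help?*** Heuristically, a tree is useful if it occurs at a typical user in both graphs and its count has a large signal-to-noise ratio. A user edge helps the first property and harms the second. A rare attribute does the opposite. The trees of [12] have one user edge per attribute, whereas spreading attributes along a path realizes a continuum of ratios. They must be spread evenly, because no subtree can carry more information than the identity of its root.

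Signed tree counts, their color-coded evaluation [13], and the edge-overlap decomposition of the variance are from [2], and attribute leaves are from [12]. Mossel and Xu [9] reach seeds through long paths. Huang, Jiao, Li and Li [14], following the amplification idea of [4], count paths decorated with seeds in dense geometric graphs at constant correlation. Our lower bound is stated in the framework of Schramm and Wein [15]. Like Sohn and Wein [16], we bound norms under the planted law. Cumulant bounds for permutation priors appear in [17]. Our proof instead uses an induction on the degree that decouples one matched pair at a time.

***Notation.*** Put $r_u=\max\{1,\rho_u/q_u\}$, $r_a=\max\{1,\rho_a/q_a\}$, and

$$
\lambda=m\rho_a^2,\qquad d_u=\frac{n\rho_u^2}{r_u}=n\rho_u\min\{q_u,\rho_u\},\qquad d_a=\frac{\lambda}{r_a}=m\rho_a\min\{q_a,\rho_a\}.
$$

Let $\bar A_e,\bar B_e$ be the indicators standardized to mean 0 and variance 1. For an edge set $S$, the symbols $\bar A^S,\bar B^S,\rho^S,r^S$ denote products over $S$, each edge using the parameters of its type.

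An *attributed tree* $T$ is a rooted tree with $|T|\ge1$ edges whose vertices are users or attributes. Its root is a user and its attributes are leaves. The model parameters are known, running times count arithmetic operations, and "w.h.p." means with probability $1-o(1)$.

## II. Main Results and Proposed Algorithms

### A. Polynomial-time feasible regions

**Theorem 1 (Almost exact recovery).** *Fix $\epsilon>0$ and suppose $d_u\to\infty$. Suppose there are an integer $1\le k\le1/\epsilon$ and a real number $t\ge1$, both allowed to depend on $n$, such that $a=\min\{1,d_a\}^k$ satisfies*

$$
a\,d_u^{\,t}\ge1\qquad\text{and}\qquad\min\{\lambda^k,\ na\}\,\rho_u^{2t}\ge n^{\epsilon}. \tag{2}
$$

*Then Algorithm 1, with suitable parameters, runs in time $n^{2+o(1)}(n+m)$ and w.h.p. matches $n-o(n)$ users with no errors.*

**Theorem 2 (Exact recovery).** *If in addition $d_u+d_a\ge(1+\epsilon)\log n$, then $\Pi^*$ can be recovered exactly w.h.p. within the same time bound.*

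**Remark 1 (Comparison with [12]).** Expanding the minima shows that (1) implies $d_u\to\infty$ and (2) with $k=t=1$.

Under (2), both $n\rho_u^2$ and $\lambda$ are polynomially large. If $d_u+d_a=O(\log n)$, it follows that $nq_u^2+mq_a^2=o(1)$, so $d_u+d_a=nq_us_u+mq_as_a+o(1)$. Hence Theorem 2 contains the exact recovery theorem of [12].

The example of [12] has $m=\sqrt n$, $\lambda=n^{3/8}$ and $d_a=(\log n)^{-1/2}$. The improvement quoted in Section I is the case $k=3$, $t=1$.

We now define the threshold. A *pin set* $P$ of an attributed tree $T$ is a set of its users that contains the root. Let $\Omega(T,P)$ be the product, over the non-root vertices, of the following factors.

| vertex | parent in $P$ | parent not in $P$ |
|---|---|---|
| user in $P$ | $d_u$ | $n\rho_u^2$ |
| user not in $P$ | $\rho_u^2$ | $\rho_u^2$ |
| attribute | $d_a$ | $\lambda$ |

Set

$$
\Psi=\sup_T\ \min_P\ \Omega(T,P)^{1/|T|}.
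$$

**Theorem 3 (Computational threshold).** *There are absolute constants $C,c_0>0$ such that the following hold.*

*(a) If $\Psi\ge(\log n)^C$, then $\Pi^*$ can be recovered exactly w.h.p. in time $n^{2+o(1)}(n+m)$.*

*(b) Suppose $\Psi\to0$, $d_u\ge1$ and $\rho_a\le1/2$. Let $\xi=\mathbf 1\{\Pi^*(1)=1\}$. For large $n$, every polynomial $f(A,B)$ of degree at most $\Psi^{-c_0}$ satisfies*

$$
|\mathsf E[f\xi]|\le\big(2n^{-1/2}+\Psi^{1/4}\big)\sqrt{\mathsf E[f^2]\,\mathsf E[\xi^2]}.
$$

In case (b), such polynomials estimate $\xi$ with mean squared error at least $(1-o(1))\mathsf E[\xi^2]$, asymptotically no better than the estimate 0. Multiplying $d_u,\rho_u^2,d_a,\lambda$ by a common factor multiplies $\Psi$ by that factor. In this sense the two parts match up to polylogarithmic factors.

When both edge types have the same parameters $(q,\rho)$, the attributes are seeds.

**Corollary 1 (Seeded alignment).** *Let $q_a=q_u=q$, $\rho_a=\rho_u=\rho$ and $m=n^\nu$ with $0\le\nu\le1$. Suppose $d=n\rho\min\{q,\rho\}\to\infty$. Fix $\epsilon>0$ and put*

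$$
\nu^*=\frac{\log(1/\rho^2)}{\log(d/\rho^2)}.
$$

*If $\nu\ge\nu^*+\epsilon$, almost exact recovery is possible in time $n^{3+o(1)}$, and so is exact recovery when $d\ge(1+\epsilon)\log n$. If $\nu\le\nu^*-\epsilon$, the conclusion of Theorem 3(b) holds for all polynomials of degree at most $(d/\rho^2)^{c_0\epsilon}$.*

### B. Subgraph counting algorithm for almost exact recovery

The parameters of the algorithm are an integer $h$ and a *branch* $\mathcal B$. A branch is an attributed tree with at most $h$ leaves, all of them attributes. Let $N_0$ be its number of users.

Form $T$ by joining a new root $o$ to the roots of $b=7h$ copies $\mathcal B_1,\dots,\mathcal B_b$ of $\mathcal B$. This tree has $N=bN_0$ non-root users and $w\le7h^2$ leaves. Reserve for the leaves disjoint sets of $m_0=\lfloor m/w\rfloor$ attributes each. An *embedding rooted at $i$* is an injective map $\phi$ that sends the users of $T$ into $[n]$, sends $o$ to $i$, and sends each leaf into its reserved set.

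Embeddings receive random weights. Place each user independently in one of $b$ uniformly random groups. For each $l\le b$, draw $R=\lceil1/p_0\rceil$ independent uniform colorings of $[n]$ with $N_0+1$ colors, where $p_0=(N_0+1)!/(N_0+1)^{N_0+1}$. Let $R_l(\phi)$ count those colorings that give distinct colors to $\phi(o)$ and the users of $\phi(\mathcal B_l)$. Define

$$
\theta(\phi)=\prod_{l=1}^b b^{N_0}\,\mathbf 1\{\text{all users of }\phi(\mathcal B_l)\text{ are in group }l\}\,\frac{R_l(\phi)}{p_0R}.
$$

With independent copies $\theta_1,\theta_2$ of these weights, the similarity score is

$$
\Phi_{ij}=\sum_{\phi_1,\phi_2}\theta_1(\phi_1)\theta_2(\phi_2)\,\bar A^{\phi_1(T)}\bar B^{\phi_2(T)}.
$$

Here $\phi_1$ is rooted at $i$, $\phi_2$ is rooted at $j$, and the two agree on every leaf. Put

$$
\mu=(n-1)(n-2)\cdots(n-N)\,m_0^w\rho_u^N\rho_a^w.
$$

> **Algorithm 1.** Compute all scores $\Phi_{ij}$. Match $i$ to $j$ whenever $\Phi_{ij}\ge\mu/2$.

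**Remark 2 (Complexity).** The weight $\theta$ vanishes on maps that are not injective on users. Hence $\Phi_{ij}$ is a product of $b$ sums, one for each branch.

Fix a branch and a pair of colorings. For each tree vertex and each pair of color sets, store the $n\times n$ matrix of partial sums indexed by the two images of that vertex. Attaching a user child with matrix $W$ multiplies entrywise by $\bar AW\bar B$. Attaching a leaf multiplies entrywise by the matrix $(\sum_\alpha\bar A_{v\alpha}\bar B_{v'\alpha})_{v,v'}$, where $\alpha$ runs over the reserved set. We sum over all ways to split the color sets.

The total time is $h^{O(1)}2^{O(N_0)}n^2(n+m)$. This is $n^{2+o(1)}(n+m)$ when $h=O(\log n)$ and $N_0=o(\log n)$.

### C. Refinement algorithms for exact recovery

Both procedures are standard. The first is iterated linear assignment (compare [18]). The second is percolation [19], used in this way in [2], [12].

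> **Algorithm 2.** Complete the output of Algorithm 1 to a permutation $\pi$. Repeat $\lceil\log_2n\rceil+1$ times: replace $\pi$ by a permutation $\pi'$ that maximizes $\sum_{i,v\in[n]}\bar A_{iv}\bar B_{\pi'(i)\pi(v)}$, with diagonal entries set to 0.

> **Algorithm 3.** A *witness* for $(i,j)$ is an attribute adjacent to both, or a matched pair $(v,v')$ with $A_{iv}=B_{jv'}=1$. Starting from the output of Algorithm 1, repeatedly match any unmatched pair that has at least $k_0=\lceil6/\epsilon^2\rceil$ witnesses.

Each takes time $O(n^3\log n+n^2m)$.

## III. Main Ideas in Achieving Almost Exact Recovery

Here and in Appendices B and C, we take $\Pi^*$ to be the identity.

### A. Certified branches

Let $h\to\infty$ with $h\le\lceil\log n\rceil$, and let $N_0=o(\log n)$. Let $C_0$ be the absolute constant fixed in Appendix B. Put $\Gamma=h^{C_0}$, $M=\lceil N_0/h\rceil$, and

$$
\delta=\log\frac{d_u}{\Gamma},\quad\beta=\log\frac{\Gamma}{\rho_u^2},\quad x_0=\Big(\log\frac{\Gamma}{d_a}\Big)^{+},\quad y_0=\log\frac{\lambda}{\Gamma},\quad\ell=\log n-C_0\log M.
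$$

For a user $v$ of $\mathcal B$, let $k_v$ be its number of attribute children, and let $\sum_{v'}$ run over its user children. The branch is *certified* if there are numbers $x_v,y_v$ such that every user $v$ satisfies

$$
x_v\ge k_vx_0+\sum_{v'}(x_{v'}-\delta)^+,\qquad\beta\le y_v\le k_vy_0+\sum_{v'}(y_{v'}-\beta),\qquad x_v+y_v\le\ell, \tag{3}
$$

and the root $v$ of $\mathcal B$ satisfies

$$
x_v\le\delta,\qquad y_v\ge\beta+(\log n)/h. \tag{4}
$$

Informally, $x_v$ measures how rare the subtree at $v$ is, and $y_v$ measures its signal. At a user with no user children, (3) forces $y_0>0$. Hence $m\ge\lambda\ge\Gamma\ge w$ and $m_0\ge m/(2w)$.

**Proposition 1.** *Under the assumptions of Theorem 1, a certified branch exists with $h=\lceil\log d_u\rceil$.*

### B. Moments of the similarity score

**Proposition 2.** *For a certified branch, $\mathsf E[\Phi_{ii}]=\mu$ and $\mathsf E[\Phi_{ii}^2]=(1+o(1))\mu^2$. Moreover, $\mathsf E[\Phi_{ij}^2]=O(n^{-3})\mu^2$ for $i\ne j$.*

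The two propositions are proved in Appendices A and B.

### C. Proof of Theorem 1

Run Algorithm 1 with a certified branch. By Proposition 2 and Markov's inequality, a wrong pair passes the threshold with probability $O(n^{-3})$, so w.h.p. none does. By Chebyshev's inequality, a true pair fails with probability $o(1)$, so w.h.p. only $o(n)$ true pairs fail. Proposition 1 supplies the branch and Remark 2 gives the running time. ∎

## Appendix A. Construction of a Certified Branch

We prove Proposition 1. Put

$$
\eta=\tfrac{\epsilon}{3}\log n,\quad\ell_0=\log n-C_0\log\log n,\quad x_*=kx_0,\quad t_*=\max\{1,x_*/\delta\},\quad y_*=t_*\beta+\eta.
$$

Note that $\ell_0\le\ell$ and $\log\Gamma=o(\log d_u)$.

Let $t_0=\max\{1,\log(1/a)/\log d_u\}$. By (2) we have $t_0\le t$, $a\ge1/n$ and $t\log\rho_u^{-2}\le\log n$. Since $x_*\le\log(1/a)+k\log\Gamma$, we get

$$
t_*\le(1+o(1))t_0\le(1+o(1))\log n/\log d_u.
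$$

Thus $t_*\beta\le t\log\rho_u^{-2}+o(\log n)$. The second condition in (2) now gives

$$
y_*\le ky_0,\qquad x_*+y_*\le\ell_0-\eta. \tag{5}
$$

A *bud* is a user with $k$ attribute children, and we assign it $(x_*,y_*)$. By (5), a bud satisfies (3). If $x_*\le\delta$, a single bud is a certified branch.

Otherwise $x_*=t_*\delta$ with $t_*>1$. Put $\Delta=\delta+\beta$ and

$$
\zeta=x_*+y_*-\Delta=(t_*-1)\Delta+\eta,\qquad g_l=\Big\lceil\frac{l\Delta+\eta}{\zeta}\Big\rceil,\qquad\tau_l=g_l(t_*-1)-(l-1).
$$

Build a path $v_1,v_2,\dots$ upward. The children of $v_l$ are $v_{l-1}$, if $l>1$, and $g_l-g_{l-1}$ new buds, where $g_0=0$. Assign

$$
x_{v_l}=\tau_l\delta,\qquad y_{v_l}=\tau_l\beta+g_l\eta.
$$

Stop at the first index $L$ with $\tau_L\le1$, and make $v_L$ the root. For $l\le L$ we have $\tau_l>0$, because $\tau_1>0$ and $\tau_l\ge\tau_{l-1}-1$. The two recursive inequalities in (3) hold with equality.

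The sum $x_{v_l}+y_{v_l}$ equals $g_l\zeta-(l-1)\Delta$. The choice of $g_l$ and (5) give

$$
\Delta+\eta\le x_{v_l}+y_{v_l}<\Delta+\eta+\zeta\le\ell_0.
$$

For $l<L$, we have $y_{v_l}>\beta$ because $\tau_l>1$. At the root, $x_{v_L}\le\delta$ and therefore $y_{v_L}\ge\beta+\eta$. So (3) and (4) hold.

Finally, $g_l\eta\le\ell_0$ gives $g_l\le3/\epsilon$, and $\tau_l>0$ gives $l-1<g_l(t_*-1)$. Hence the construction stops. The branch has at most $3k/\epsilon\le h$ leaves and $O(t_*/\epsilon)=o(\log n)$ users. ∎

## Appendix B. Moment Computation

We prove Proposition 2. We use the fact that an embedding of one tree into another is determined by the images of its leaves.

### A. Weights and first moment

Every embedding has $\mathsf E\,\theta(\phi)=1$. If $\phi$ and $\phi'$ have the same root and share $s$ other users, then

$$
\mathsf E[\theta(\phi)\theta(\phi')]\le(2b)^s. \tag{6}
$$

Indeed, the groups contribute $b^s$ or 0. The colorings for index $l$ contribute at most $1+1/(p_0R)\le2$. They contribute exactly 1 if $\phi(\mathcal B_l)$ and $\phi'(\mathcal B_l)$ share no user.

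A term of $\Phi_{ij}$ has nonzero mean only if $\phi_1(T)=\phi_2(T)$. The two maps agree on the leaves, so this forces $\phi_1=\phi_2$. Hence $\mathsf E[\Phi_{ii}]=\mu$.

### B. Contribution of one overlap pattern

Expand $\mathsf E[\Phi_{ij}^2]$ over quadruples $(\phi_1,\phi_2,\phi_1',\phi_2')$ with images $S_1,S_2,S_1',S_2'$. Only quadruples that cover every edge of their union at least twice contribute, and we consider only these. Define the graphs

$$
J_1=S_1\cap S_1',\quad K_1=J_1\cap(S_2\cup S_2'),\qquad J_2=S_2\cap S_2',\quad K_2=J_2\cap(S_1\cup S_1').
$$

View $(J_1,K_1)$ as subgraphs of $T$ through $\phi_1$, and $(J_2,K_2)$ through $\phi_2$. Each pair $(J,K)$ has two properties:

- $J$ contains the root, and every attribute of $J$ lies in $K$.
- If a user lies in $J$ but not in $K$, all its edges in $T$ lie in $J\setminus K$. This is because they must be covered twice.

A *break* is a non-root user of $K$ whose parent edge is not in $K$. Let $s$ be the total number of non-root vertices in $J_1$ and $J_2$, and let $c\le s$ be the total number of breaks. The *pattern* of a quadruple records which vertices of the four copies of $T$ coincide.

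For $q\le1/2$, direct computation (as in [12, Lemma 1]) gives

$$
\mathsf E[\bar A_e\bar B_e]=\rho,\qquad0\le\mathsf E[\bar A_e^2\bar B_e]\le\rho/\sqrt q\le\sqrt{\rho r},\qquad\mathsf E[\bar A_e^2\bar B_e^2]\le1+\rho/q\le2r.
$$

So an edge covered $\alpha$ times contributes at most $\rho^{\alpha/2}\sqrt{\kappa_1(e)\kappa_2(e)}$. Here $\kappa_l(e)$ equals $2r/\rho^2$ on $K_l$, equals $\rho^{-2}$ on $J_l\setminus K_l$, and equals 1 elsewhere.

A vertex of the union is covered exactly $2+\mathbf 1_{K_1}+\mathbf 1_{K_2}$ times. Let $n_l$ and $m_l$ count the non-root users and the attributes of $K_l$. Then a pattern contains at most $n^{2N-(n_1+n_2)/2}m_0^{2w-(m_1+m_2)/2}$ quadruples. By (6) and $N^2=o(n)$, its contribution to $\mathsf E[\Phi_{ij}^2]/\mu^2$ is at most

$$
2(2b)^s\sqrt{F_1F_2},\qquad F_l=n^{-n_l}m_0^{-m_l}\prod_{e\in J_l}\kappa_l(e).
$$

Charge each edge of $J$ to its lower endpoint. This splits $F$ into one factor per non-root vertex of $J$, and we attach a cost to each case.

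| vertex of $J$ | factor at most | cost |
|---|---|---|
| user with parent edge in $K$ | $2/d_u$ | $\delta$ |
| break | $1/(n\rho_u^2)$ | $\ell-\beta$ |
| user not in $K$ | $\rho_u^{-2}$ | $-\beta$ |
| attribute with its edge in $K$ | $4w/d_a$ | $-x_0$ |
| other attribute | $2w/\lambda$ | $y_0$ |

Each factor is at most $(4w/\Gamma)\exp(-\text{cost})$, and a break gains a further factor $M^{-C_0}$.

**Lemma 1.** *The total cost of each pair $(J_l,K_l)$ is nonnegative. If $i\ne j$, it is at least $4\log n$.*

*Proof.* For a non-root user $v$, let $Z_v$ be the total cost of $v$ and its descendants. We show by upward induction that:

- $Z_v\ge0$ if $v\notin J$;
- $Z_v\ge\delta-x_v$ if the parent edge of $v$ is in $K$;
- $Z_v\ge y_v-\beta\ge0$ in all other cases.

If $v\notin J$, no edge at $v$ is in $K$, so every child contributes a nonnegative amount.

If $v\in K$, its descendants cost at least $-k_vx_0-\sum_{v'}(x_{v'}-\delta)^+\ge-x_v$. Adding the cost of $v$ gives $\delta-x_v$, or $\ell-\beta-x_v\ge y_v-\beta$ at a break.

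If $v\in J\setminus K$, all edges at $v$ are in $J\setminus K$. Its descendants then cost at least $k_vy_0+\sum_{v'}(y_{v'}-\beta)\ge y_v$, and $v$ costs $-\beta$. This completes the induction.

By (4), each of the $b$ branches has nonnegative cost. A branch costs at least $(\log n)/h$ if its edge to $o$ is in $J\setminus K$.

Now let $i\ne j$. Then $i$ has degree at most $h+1$ in each of $S_2$ and $S_2'$. So at least $b-2(h+1)\ge4h$ of the root edges of $S_1$ are in $J_1\setminus K_1$. The same holds on the other side. ∎

### C. Counting patterns

**Lemma 2.** *For an absolute constant $C_1$, at most $h^{C_1(s+1)}M^{C_1(c+\mathbf 1\{i\ne j\})}$ patterns have given values of $s$ and $c$. If $i=j$ and $s=0$, then $\phi_1=\phi_2$ and $\phi_1'=\phi_2'$.*

*Proof.* The tree $T$ has $h^{O(1)}M$ vertices, $h^{O(1)}$ leaves and maximum degree $h^{O(1)}$. We encode a pattern in three steps, describing the first two for side 1. Side 2 is symmetric.

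*Step 1: the graphs $J_1,K_1$ and their positions in $S_1'$.* The top vertex of a component of $J_1$ is the root, an attribute or a break. Specifying its positions in $S_1$ and $S_1'$ takes $h^{O(1)}$ choices for an attribute and $h^{O(1)}M^2$ for a break. Explore each component downward. Each further vertex is adjacent to a known one in both trees, so it takes $h^{O(1)}$ choices. Marking the vertices and edges of $K_1$ takes at most $4^{s+1}$ choices.

*Step 2: the positions of the vertices of $K_1$ on side 2.* It suffices to give one position per vertex, since Step 1 for $J_2$ supplies the other if it exists. Attributes have the same position in every copy, and so does the root when $i=j$. A break, or the root when $i\ne j$, takes $h^{O(1)}M$ choices. Any other vertex is adjacent in $S_2$ or $S_2'$ to its parent, whose positions are known. It takes $h^{O(1)}$ choices.

*Step 3: the remaining vertices.* Let $X=V(J_1)\cup V(J_2)$. All positions of vertices in $X$ are now known. A vertex outside $X$ lies in exactly one tree on each side, and all its edges lie in both of these trees. So each component $Q$ of $S_1-X$ or $S_1'-X$, together with its edges to $X$, is a subtree of $S_2$ or of $S_2'$.

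The leaves of this subtree are attributes or vertices of $X$. Its position is therefore determined once we know which of $S_2,S_2'$ contains it. If $Q$ contains an attribute, this choice is forced. Otherwise $Q$ has a child in $X$, and there are at most $2|X|\le2(s+2)$ such components. This step takes at most $4^{s+2}$ choices.

Multiplying the choices proves the bound. If $i=j$ and $s=0$, then $X=\{i\}$ and every component contains an attribute, which proves the last claim. ∎

Fix $C_0=4C_1+12$. Combining the table with Lemmas 1 and 2, for large $n$ the patterns with given $(s,c)$ contribute at most

$$
2h^{C_1}h^{-(C_1+1)s}\times\begin{cases}1,&i=j,\\ M^{C_1}n^{-4},&i\ne j,\end{cases}
$$

to $\mathsf E[\Phi_{ij}^2]/\mu^2$. For $i\ne j$, the sum over $0\le c\le s$ is $O(n^{-3})$.

For $i=j$, the terms with $s\ge1$ sum to $O(1/h)$. The terms with $s=0$ are pairs of embeddings that meet only at the root, and by (6) they contribute at most 1. Since also $\mathsf E[\Phi_{ii}^2]\ge\mu^2$, Proposition 2 follows. ∎

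## Appendix C. Proof of Theorem 2

**Proposition 3.** *There is an absolute constant $C_2$ such that each of the following holds w.h.p.*

*(i) If $d_a\ge C_2\log n$, then $\Pi^*$ is the unique maximizer of $\sum_{i,\alpha}\bar A_{i\alpha}\bar B_{\pi'(i)\alpha}$, where $\alpha$ runs over the attributes.*

*(ii) If $d_u\ge C_2\log n$, then Algorithm 2 returns $\Pi^*$ from every initial permutation with at most $n/2$ errors.*

*(iii) Under the assumptions of Theorem 2, if $d_u,d_a\le C_2\log n$, then Algorithm 3 returns $\Pi^*$ from every correct partial matching of at least $(1-\epsilon/4)n$ users.*

The maximizer in (i) is found by linear assignment. Parts (ii) and (iii) hold for all inputs simultaneously, so they apply to the output of Algorithm 1. Thus Theorem 2 follows from Theorem 1 and this proposition.

*Proof.* (ii) Write $q=q_u$, $\rho=\rho_u$, $\tilde A=A-q$ and $\tilde B=B-q$, with zero diagonals. Fix permutations $\pi,\pi'$ whose sets of non-fixed points $\mathcal R,\mathcal R'$ satisfy $|\mathcal R'|=l\ge1$ and $|\mathcal R|\le\min\{2l,n/2\}$. Up to scaling, the identity beats $\pi'$ by

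$$
Z=\sum_{i\in\mathcal R'}\sum_{v\in[n]}\tilde A_{iv}\big(\tilde B_{i\pi(v)}-\tilde B_{\pi'(i)\pi(v)}\big).
$$

For each $i$, the first product has mean $\rho q(1-q)$ for at least $n-|\mathcal R|-1$ values of $v$, and mean 0 otherwise. The second product has this mean for at most one $v$, and mean 0 otherwise. Hence $\mathsf E Z\ge l\,nq\rho/8$.

There are $2ln$ products, each bounded by 1 in absolute value and with second moment at most $q^2+q\rho$. Each involves at most two pairs $(A_e,B_e)$, and each pair occurs in at most eight products. As in [20], the products therefore split into 15 classes, each consisting of independent variables. Bernstein's inequality in each class gives

$$
\mathsf P(Z\le0)\le15\exp\big(-\Omega(l\,nq\rho^2/(q+\rho))\big)\le15\exp(-\Omega(l\,d_u)).
$$

There are at most $n^{6l}$ choices of $(\pi,\pi')$. For large $C_2$, a union bound shows that w.h.p. $Z>0$ for all of them and all $l$. So each round reduces the number of errors by more than half, or leaves it at zero.

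(i) The same argument applies with $v$ running over the attributes, $\pi$ the identity, and $(m,q_a,\rho_a)$ in place of $(n,q_u,\rho_u)$.

(iii) By (2), $n\rho_u^2\ge n^\epsilon$ and $\lambda\ge n^{\epsilon^2}$. Hence $d_u=nq_u\rho_u$, $d_a=mq_a\rho_a$, and

$$
nq_u^2+mq_a^2=d_u^2/(n\rho_u^2)+d_a^2/\lambda\le n^{-\epsilon^2/2}.
$$

Even under the full true matching, a wrong pair has $k_0$ witnesses with probability at most $n^{-k_0\epsilon^2/2}\le n^{-3}$. So w.h.p. the algorithm never makes an error.

Fix a set $\mathcal R$ of $l\le\epsilon n/4$ users. Let $Z'$ count the edges present in both graphs that join $\mathcal R$ to an attribute or to a user outside $\mathcal R$. This is a sum of independent indicators with mean at least $(1+\epsilon/2)\,l\log n$. The Chernoff bound gives $\mathsf P(Z'<k_0l)\le n^{-(1+\epsilon/4)l}$.

By a union bound, w.h.p. every nonempty such $\mathcal R$ contains a user with $k_0$ witnesses outside $\mathcal R$. So the algorithm cannot stop early. ∎

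## Appendix D. Proof of Theorem 3(a)

Take $h=\lceil\log n\rceil$, $g=1+\log\Gamma$ and $\gamma=\log\log n$. Choose $C$ so that $\log\Psi>g+\gamma$.

If $d_a\ge\Gamma$, Proposition 3(i) applies. Assume $d_a<\Gamma$. Pinning all users shows that $\Psi\le\max\{d_u,d_a\}$, so $d_u\ge\Psi$. By Section III-C and Proposition 3(ii), it suffices to find a certified branch.

Call $T$ *$g$-good* if $\log\Omega(T,P)\ge g|T|$ for every pin set $P$.

*Step 1: there is a small $g$-good tree.* Let $S=\lceil(\log n)/\gamma\rceil$, and let $T$ be a smallest $(g+\gamma)$-good tree. If $|T|\le2S$, we are done.

Otherwise take a lowest vertex $v$ with at least $S$ edges below it. Collect its child edges, with their subtrees, until they form a tree $T'$ rooted at $v$ with $S\le|T'|\le2S$. Let $T''$ be the rest of $T$. By minimality, $\log\Omega(T'',P'')<(g+\gamma)|T''|$ for some $P''$.

Adding $v$ to $P''$ multiplies the factor of $v$ by at most $n$ and does not increase the factors of its children. So if $\log\Omega(T',P')<g|T'|$ for some $P'$, then

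$$
\log\Omega(T,P'\cup P'')<(g+\gamma)|T|-\gamma S+\log n\le(g+\gamma)|T|,
$$

a contradiction. Hence $T'$ is $g$-good.

*Step 2: a smallest $g$-good tree gives a certified branch.* Let $T$ now be a smallest $g$-good tree, with root $o$. Then $|T|\le2S=o(\log n)$, so $M=1$ and $\ell=\log n$. Put

$$
\delta'=\delta-1,\quad\beta'=\beta+1,\quad x_0'=x_0+1>0,\quad y_0'=y_0-1,
$$

and note that $\delta'+\beta'\le\log n$.

For a user $v$, minimize $\log\Omega-g\cdot(\text{number of edges})$ over the subtree at $v$. Call the minimum $-X_v$ if $v$ is pinned and $Y_v$ if it is not. With $y_v=\min\{Y_v,\log n-X_v\}$, the table defining $\Omega$ gives

$$
X_v=k_vx_0'+\sum_{v'}\max\{X_{v'}-\delta',\ \beta'-Y_{v'}\},\qquad Y_v=k_vy_0'+\sum_{v'}(y_{v'}-\beta'). \tag{7}
$$

The tree is $g$-good exactly when $X_o\le0$. By minimality and $x_0'>0$, the root has a single child, a user $v_*$. It satisfies $X_{v_*}\le\delta'$ and $Y_{v_*}\ge\beta'$, and hence $y_{v_*}\ge\beta'$.

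Let $v$ be any user strictly below $v_*$. If $y_v<\beta'$, then $v$ contributes a negative term to its parent's $Y$ and a nonnegative term to its parent's $X$. Since (7) is monotone, deleting the subtree at $v$ would leave a smaller $g$-good tree. So $y_v\ge\beta'$, and in particular no user is a leaf. Also $X_v>\delta'$, for otherwise the parent edge of $v$ together with its subtree would be a smaller $g$-good tree.

Therefore the numbers $x_v=X_v$ and $y_v$ satisfy (3) with the primed parameters, and so also with the unprimed ones. Condition (4) holds at $v_*$ because $\beta'\ge\beta+(\log n)/h$. Thus the subtree at $v_*$ is a certified branch.

There are $n^{o(1)}$ attributed trees with at most $2S$ edges, so this branch can be found by exhaustive search using (7). ∎

## Appendix E. Tightness: Proof of Theorem 3(b)

The tree with a single user edge shows that $\Psi\ge\rho_u^2\ge1/n$. In particular $\rho_u\le1/2$ for large $n$. Let $D=\lfloor\Psi^{-c_0}\rfloor$, with $c_0$ small enough for the estimates below, and let $\varepsilon=\Psi^{1/4}$.

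Write $f=\sum_{S,S'}\hat f(S,S')\bar A^S\bar B^{S'}$. Let $\partial_{S,S'}f$ be its formal derivative in the variables $\bar A_e$ for $e\in S$ and $\bar B_e$ for $e\in S'$. For a partial matching $\sigma$ of users, put

$$
\|f\|_\sigma^2=\mathsf E[f^2\mid\sigma\subseteq\Pi^*].
$$

### A. A derivative inequality

**Lemma 3.** *If $\pi$ is a permutation and $\deg f\le D$, then*

$$
\sum_{|S|=|S'|=l}r^{S\cap\pi^{-1}S'}\,\|\partial_{S,S'}f\|_\pi^2\le(16D)^{2l}\|f\|_\pi^2.
$$

*Proof.* Consider a function $g$ of one correlated pair $(A,B)$, with $q,\rho\le1/2$. We have

$$
\partial_Ag=\sqrt{q(1-q)}\,\big(g(1,B)-g(0,B)\big),\qquad\mathrm{Var}(A\mid B)\ge q(1-q)/2.
$$

Hence $\|\partial_Ag\|^2\le2\|g\|^2$, and likewise for $\partial_B$. Each of the four outcomes has probability at least $q^2r/4$, so Cauchy–Schwarz gives $r(\partial_A\partial_Bg)^2\le16\|g\|^2$. Thus $\partial_A$, $\partial_B$ and $\sqrt r\,\partial_A\partial_B$ annihilate constants and have norm at most 4.

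Let $f=\sum_Hf_H$ be the orthogonal (Efron–Stein) decomposition with respect to the independent pairs $(A_e,B_{\pi e})$. Only sets with $|H|\le D$ occur. Tensorizing the one-pair bounds, the term indexed by $(S,S')$ is at most

$$
16^{2l}\sum_{H\supseteq S\cup\pi^{-1}S'}\|f_H\|_\pi^2.
$$

Each $H$ occurs for at most $D^{2l}$ choices of $(S,S')$. ∎

### B. Decoupling one pair

A *state* $(\sigma,U)$ consists of a partial matching $\sigma$ and a pair $U=(U_1,U_2)$ of user sets of equal size $|U|$, disjoint from the domain and the range of $\sigma$ respectively. Its *size* is $|\sigma|+|U|$. Users not involved in the state are *free*.

Under $\mathsf E_{\sigma,U}$, the correspondence is a uniform bijection $[n]\setminus U_1\to[n]\setminus U_2$ that extends $\sigma$. The $A$-edges at $U_1$ and the $B$-edges at $U_2$ are independent of everything else. We write $\sigma+ij$ and $U+ij$ for adding the pair $(i,j)$.

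We prove the following claim by induction on $D'\le D$.

> **Claim.** If $\deg f\le D'$ and $(\sigma,U)$ has size at most $D-D'+1$, then $|\mathsf E_{\sigma,U}f|\le2\|f\|_\sigma$.

**Lemma 4.** *Assume the Claim for all degrees below $D'$. If $f$ and $(\sigma,U)$ are as in the Claim, and $i,j$ are free, then*

$$
|\mathsf E_{\sigma+ij,U}f-\mathsf E_{\sigma,U+ij}f|\le\varepsilon\|f\|_{\sigma+ij}.
$$

*Proof.* For a fixed correspondence $\pi$, the mean of $f$ is $\sum_H\rho^H\hat f(H,\pi H)$. The sum is over edge sets $H$ that avoid $U_1$.

Let $V(H)$ be the set of users reachable from $i$ along $H$ without entering an attribute or the domain of $\sigma$. The *cluster* of $H$ consists of its edges that meet $V(H)$. Below, $J$ ranges over edge sets that equal their own cluster. For such a set write $l=|J|$ and $v=|V(J)|-1\le l$, and let $l_a$ be its number of attribute edges.

*Choosing pins.* For $J\ne\emptyset$, take a spanning tree of $V(J)$ in $J$, rooted at $i$, and add a separate leaf for each attribute edge of $J$. Let $P$ be a pin set that minimizes $\Omega$ for this tree. Put $p=|P|-1$ and $W=V(J)\setminus P$. Let $J^*$ consist of the edges of $J$ all of whose user endpoints are in $P$. Each edge of $J$ outside the tree contributes at most $\rho_u^2\le\Psi$, so

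$$
n^p\,m^{l_a}\,(\rho^J)^2/r^{J^*}\le\Psi^l. \tag{8}
$$

For $J=\emptyset$, put $P=\emptyset$ and $W=\{i\}$.

*A partition of unity.* Let $\chi_J(H)$ indicate that $J\subseteq H$ and that no edge of $H\setminus J$ meets $W$. It depends only on the cluster of $H$, and $\chi_J(J)=1$. Define recursively

$$
c_J=1-\sum_{J'\subsetneq J}c_{J'}\chi_{J'}(J).
$$

Then $\sum_Jc_J\chi_J(H)=1$ for every $H$. Also $c_\emptyset=1$, and $|c_J|\le(2l)^l$ by induction on $l$.

Insert this identity into the formula for the mean. We have

$$
\sum_H\chi_J(H)\rho^H\hat f(H,\pi H)=\rho^J\sum_{H'\text{ avoiding }W}\rho^{H'}\,\widehat{\partial_{J,\pi J}f}(H',\pi H').
$$

The last sum is the mean of $\partial_{J,\pi J}f$ when the users of $W$ and their partners are decoupled. Average over $\pi$, conditioning on its restriction $\tau$ to $V(J)$. This gives

$$
\mathsf E_{\sigma+ij,U}f=\sum_{J,\tau}c_J\,\rho^J\,\mathsf P(\tau)\ \mathsf E_{\sigma+\tau|_P,\ U+\tau|_W}\big[\partial_{J,\tau J}f\big]. \tag{9}
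$$

Here $\tau(i)=j$ and $\mathsf P(\tau)\le(2/n)^v$. In forming $\tau J$, we extend $\tau$ by $\sigma$ and by the identity on attributes.

*Bounding the terms.* The term $J=\emptyset$ in (9) is $\mathsf E_{\sigma,U+ij}f$. For $l\ge1$, the derivative has degree at most $D'-2l$, and the new state has size at most $D-D'+2+l\le D-(D'-2l)+1$. So the induction hypothesis applies. By Cauchy–Schwarz, the terms with $|J|=l$ total at most $2(2l)^l\sqrt{\Sigma_1\Sigma_2}$, where

$$
\Sigma_1=\sum_{J,\tau}\Big(\frac2n\Big)^{2v}\frac{n^p(\rho^J)^2}{r^{J^*}},\qquad\Sigma_2=\sum_{J,\tau}n^{-p}\,r^{J^*}\,\|\partial_{J,\tau J}f\|^2_{\sigma+\tau|_P}.
$$

For given $v$ and $l_a$, there are at most $n^vm^{l_a}D^{O(l)}$ sets $J$, each with at most $n^v$ maps $\tau$. So (8) gives $\Sigma_1\le D^{O(l)}\Psi^l$.

For $\Sigma_2$, condition on $\sigma+ij\subseteq\Pi^*$. The event $\tau|_P\subseteq\Pi^*$ then has probability at least $n^{-p}$, and on it $J^*\subseteq J\cap(\Pi^*)^{-1}(\tau J)$. Each pair $(J,\tau J)$ arises from at most $l!$ maps $\tau$. Averaging Lemma 3 over $\Pi^*$ therefore gives

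$$
\Sigma_2\le l!\,(16D)^{2l}\|f\|^2_{\sigma+ij}.
$$

Altogether, the terms with $l\ge1$ total at most

$$
\sum_{l\ge1}\big(D^{O(1)}\sqrt\Psi\big)^l\,\|f\|_{\sigma+ij}\le\varepsilon\|f\|_{\sigma+ij}.\qquad\blacksquare
$$

### C. Completing the induction

Let $U=U'+ij$. Let $F_1,F_2$ be the sets of free users of $(\sigma,U)$ on the two sides. Each has at least $n/2$ elements.

If one end of a new pair is averaged over at least $n/2$ values, the average of $\|f\|_{\sigma+\text{pair}}^2$ is at most $2\|f\|_\sigma^2$. So an averaged use of Lemma 4 has error at most $\sqrt2\,\varepsilon\|f\|_\sigma$. Write $\approx$ for equality up to this error.

Conditioning on the partner of $i$ gives

$$
\mathsf E_{\sigma,U'}f\approx\operatorname*{avg}_{j'\in F_2\cup\{j\}}\mathsf E_{\sigma,U'+ij'}f.
$$

The term $j'=j$ equals $\mathsf E_{\sigma,U}f$. For $j'\in F_2$, condition on the partner of $j$ in the state $(\sigma,U'+ij')$, and on the partner of $j'$ in the state $(\sigma,U)$. Both lead to the same decoupled sets:

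$$
\mathsf E_{\sigma,U'+ij'}f\approx\operatorname*{avg}_{i'\in F_1}\mathsf E_{\sigma,U+i'j'}f\approx\mathsf E_{\sigma,U}f.
$$

Hence $|\mathsf E_{\sigma,U}f-\mathsf E_{\sigma,U'}f|\le5\varepsilon\|f\|_\sigma$. Removing the at most $D+1$ pairs of $U$ one at a time yields

$$
|\mathsf E_{\sigma,U}f|\le|\mathsf E_{\sigma,\emptyset}f|+5(D+1)\varepsilon\|f\|_\sigma\le2\|f\|_\sigma.
$$

This proves the Claim.

Finally, apply Lemma 4 and the Claim with $D'=D$ and the pair $(1,1)$. Since $\|f\|_{\{(1,1)\}}^2\le n\,\mathsf E[f^2]$, we obtain

$$
n\,|\mathsf E[f\xi]|=|\mathsf E_{\{(1,1)\},\emptyset}f|\le(2+\varepsilon\sqrt n)\sqrt{\mathsf E[f^2]}.
$$

As $\mathsf E[\xi^2]=1/n$, this is Theorem 3(b). ∎

## Appendix F. Seeded Graph Alignment

We prove Corollary 1. Write $\rho^2=n^{-\bar\beta}$, $d=n^{\bar\delta}$ and $\bar\Delta=\bar\beta+\bar\delta\le1$. Then $\nu^*=\bar\beta/\bar\Delta\ge\bar\beta$. Also $d_a=n^{-x}$ and $\lambda=n^y$, where $x=1-\nu-\bar\delta$ and $y=\nu-\bar\beta$.

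*Above the threshold.* Let $\nu\ge\nu^*+\epsilon$, so that $y\ge\epsilon$. We check (2) with a smaller $\epsilon$, after which Theorems 1 and 2 apply.

If $x\le0$, take $k=\lceil1/\epsilon\rceil$ and $t=1$. Then $a=1$ and $\min\{\lambda^k,n\}\rho^2=n^{1-\bar\beta}\ge n^\epsilon$.

If $x>0$, put $z=x+y=1-\bar\Delta\ge\epsilon$. Let $k$ be the least integer with $kz\ge\bar\Delta+\epsilon/2$. Then $k\le2/\epsilon+1$ and $kz\le1+\epsilon/2$. Take $t=\max\{1,kx/\bar\delta\}$, so that the first condition in (2) holds. The exponent of $n$ on the left of the second condition is

$$
\min\{kz,1\}-kx-t\bar\beta.
$$

If $t=1$, this is at least $\bar\Delta+\epsilon/2-\bar\delta-\bar\beta=\epsilon/2$. Otherwise it is at least

$$
k\big(y-\bar\beta x/\bar\delta\big)-\epsilon/2=k(\nu-\nu^*)\bar\Delta/\bar\delta-\epsilon/2\ge\epsilon/2.
$$

*Below the threshold.* Let $T$ have $l_a$ attribute edges. Pinning all users gives $\Omega=d^{|T|}(m/n)^{l_a}$. Pinning only the root gives $\Omega\le\rho^{2|T|}m^{l_a}$. The smaller of these is at most their geometric mean with weights $\nu$ and $1-\nu$, in which the powers of $m$ and $n$ cancel. Hence

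$$
\Psi\le d^{\,\nu}\rho^{2(1-\nu)}=(d/\rho^2)^{\nu-\nu^*}.
$$

If $\nu\le\nu^*-\epsilon$, then $\rho^2\le\Psi\le(d/\rho^2)^{-\epsilon}\to0$, and Theorem 3(b) applies. ∎
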